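\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{eagle}{Eagle's theorem}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dm}{\mathbin{\dot-}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathsf Q}

\begin{document}

\title[Omitting uncountably many types]{Omitting uncountably many types in nonseparable models of infinitary $[0,1]$-valued logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eagle proved that countably many nonprincipal types of a countable fragment of infinitary $[0,1]$-valued logic can be omitted. We construct in ZFC a family of continuum many models that omit any prescribed set of fewer than $\covM$ nonprincipal types, such that no two of the models realize a common nonprincipal complete type. The models can be given density $\aleph_1$ whenever all countable families of nonprincipal types can be omitted in nonseparable models. For continuous fragments we prove a version for complete models. There the only obstruction to density $\aleph_1$ is that omitting some countable family forces minimality. All three cardinal bounds are optimal. We also determine exactly which sets of types the generic complete model omits.
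\end{abstract}
\maketitle

\section{Introduction}

Throughout, $L$ is a countable fragment of the infinitary $[0,1]$-valued logic of \cite{E}, and $T$ is a satisfiable $L$-theory. ``Model'' means model of $T$. Models need not be metrically complete, and formulas need not be continuous. Definitions are recalled in Sections~\ref{s:prelim} and~\ref{s:cont}.

\subsection*{Previous results}
Our starting point is the following result.

\begin{eagle}[{\cite[Theorem A]{E}}]
Every countable family of nonprincipal types is omitted in some model.
\end{eagle}

For continuous fragments, Eagle deduces that countably many metrically nonprincipal types can be omitted in a complete model. He also notes that Martin's axiom for countable orders allows fewer than $2^{\aleph_0}$ types. For uniformly continuous fragments, Hallb\"ack, Malicki and Tsankov \cite{HMT}, extending a result of Ben Yaacov, omit sets of types that are meagre in the logic topology and open in the type metric. Aubone, Due\~nez and Iovino \cite{ADI} extend the omission of countable families to real-valued structures without a metric. These theorems produce countable or separable models. Farah and Magidor \cite{FM} show that omissibility of a partial type in a complete model has no simple test.

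More is known for countable models in classical first-order logic. Shelah \cite[IV, \S5]{Sh} omits fewer than $2^{\aleph_0}$ nonprincipal \emph{complete} types; see \cite{Ta} for a generalization. Newelski \cite{N} omits fewer than $\covM$ arbitrary nonprincipal types, where $\covM$ is the least number of meagre sets covering $\mathbb R$. Casanovas and Farr\'e \cite{CF} show that fewer than $\covM$ types can be omitted if every countable subfamily can.

For uncountable classical models, Vaught \cite{V} showed that a countable atomic model with a proper atomic elementary extension has one of size $\aleph_1$. Keisler \cite{K70,K71} omits countable families in models of size $\aleph_1$ by means of the quantifier ``uncountably many''. Starting from a model that realizes uncountably many types, Baldwin and Larson \cite{BL} obtain $2^{\aleph_1}$ models of size $\aleph_1$, any two of which share only countably many types.

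\subsection*{New results}
Fix a formula $u(x)\in L$ and put $U(M)=\{a\in M:u^M(a)>0\}$. Call $M$ \emph{large} if $M$ is nonseparable and $U(M)$ is separable. For $u=0$ this just means nonseparable. Other choices of $u$ give two-cardinal theorems.

\begin{main}\label{A}
Let $\F$ be a family of fewer than $\covM$ nonprincipal types.
\begin{enumerate}
\item There are countable models $M_s$ $(s\in2^\omega)$ omitting $\F$ such that, for $s\ne s'$, no nonprincipal complete type is realized in both $M_s$ and $M_{s'}$.
\item If every countable family of nonprincipal types is omitted in some large model, the $M_s$ can instead be chosen large, of cardinality and density $\aleph_1$.
\end{enumerate}
In either case, any set of fewer than $2^{\aleph_0}$ nonprincipal complete types is omitted, together with $\F$, in one of the $M_s$.
\end{main}

Without any assumption of nonprincipality there is an exact criterion.

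\begin{main}\label{B}
Let $\F$ be a family of fewer than $\covM$ types, and $\mathcal P$ a family of fewer than $2^{\aleph_0}$ complete types. Then $\F\cup\mathcal P$ is omitted in a model if and only if each countable subfamily is. The same holds with ``large model'' in place of ``model''.
\end{main}

Call $T$ \emph{continuous} if all $L$-formulas are continuous on all models and the completion of a model is a model. This covers all theories in continuous fragments, and all theories of discrete structures in arbitrary fragments.

For a set $A$ of complete $n$-types, let $A^\varepsilon$ be the set of types of tuples lying, in some model, at distance less than $\varepsilon$ from a tuple with type in $A$. Call $A$ \emph{negligible} if $A=\bigcup_{k<\omega}A_k$ with each $A_k^{\varepsilon_k}$ meagre for some $\varepsilon_k>0$. Metrically nonprincipal types are negligible (Lemma~\ref{l:basic}). So are the sets of \cite{HMT}: let $A_k$ consist of the types whose $2^{-k}$-ball lies in $A$. A \emph{Vaught pair} is a pair of complete models $M\preceq N$ with $M\neq N$ and $U(N)\subseteq M$.

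\begin{main}\label{C}
Let $T$ be continuous.
\begin{enumerate}
\item For every family $\F$ of fewer than $\covM$ negligible sets there are separable complete models $M_s$ $(s\in2^\omega)$ omitting $\F$ such that, for $s\ne s'$, no negligible complete type is realized in both $M_s$ and $M_{s'}$.
\item The following are equivalent.
\begin{enumerate}
\item Every countable family of metrically nonprincipal types is omitted in both models of some Vaught pair.
\item Every such family is omitted in some large complete model.
\item Statement \textup{(1)} holds with large complete models of density $\aleph_1$ in place of separable ones.
\end{enumerate}
\end{enumerate}
\end{main}

In particular, take $u=0$ and suppose that no complete model is \emph{minimal}, that is, each has a proper complete elementary submodel. Then (1) gives (a). So fewer than $\covM$ negligible types, together with fewer than $2^{\aleph_0}$ negligible complete types, can be omitted in a complete model of density $\aleph_1$.

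The next theorem shows that negligibility is the right hypothesis. The word ``generic'' refers to Baire category in the Polish space $X$ of Section~\ref{s:cont}.

\begin{main}\label{D}
Let $T$ be continuous. For a set $A$ of complete $n$-types the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is negligible.
\item[(ii)] $A$ is covered by countably many metrically nonprincipal types.
\item[(iii)] The generic separable complete model omits $A$.
\end{enumerate}
If $A$ is Borel, for instance a partial type, they are also equivalent to:
\begin{enumerate}
\item[(iv)] For every countable family $\G$ of metrically nonprincipal types and every sentence $\sigma\in L$ that is positive in some model, some complete model with $\sigma>0$ omits $\G\cup\{A\}$.
\end{enumerate}
\end{main}

Section~\ref{s:sharp} shows that $\covM$, $2^{\aleph_0}$ and $\aleph_1$ are optimal and that continuity is needed in Theorem~\ref{C}. It also sharpens a complexity result of \cite{FM}.

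Theorems \ref{A}(1) and \ref{C}(1) combine the theorems of Shelah and Newelski and extend them to infinitary metric logic. The main contribution is the statements about large models, which to my knowledge are new even for classical first-order logic. Their proof performs Keisler's end extension construction on a Cantor set of models at once, without shrinking that set. It can therefore be iterated $\omega_1$ times.

\section{Preliminaries}\label{s:prelim}

We follow \cite{E}. A structure is a nonempty metric space of diameter at most $1$, with functions and $[0,1]$-valued predicates obeying prescribed moduli of uniform continuity. Tuples carry the maximum metric. Formulas have finitely many free variables. They are built from atomic formulas and rational constants using $\varphi\to\psi=\min(1,1-\varphi+\psi)$, countable suprema, and $\sup_x$. The value $1$ means true.

A fragment contains the atomic formulas and rational constants and is closed under $\to$, $\sup_x$, substitution of terms, and subformulas. (The last condition is implicit in the inductions of \cite{E}.) It is therefore closed under $\min$, $\max$, $\inf_x$, truncated addition, and truncated subtraction $\dm$. We write $\preceq$ for $L$-elementary substructure, and we use the downward L\"owenheim--Skolem and elementary chain theorems freely. The letters $\varepsilon,\delta$ denote rationals in $(0,1)$.

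The \emph{complete type} $\tp(\bar a)$ of a tuple in a model is the function $\varphi\mapsto\varphi(\bar a)$. For $n\ge1$, let $S_n$ be the set of complete types of $n$-tuples in models, with the topology of pointwise convergence. The sets $[\varphi>0]=\{p:p(\varphi)>0\}$ form a countable base. A \emph{type} is a set $\Sigma(\bar x)$ of $L$-formulas. We also regard it as the closed set of all $p\in S_n$ giving these formulas the value $1$, and we allow this set to be empty. A model \emph{omits} $A\subseteq S_n$ if none of its tuples has type in $A$. It omits a family if it omits each member.

A type $\Sigma$ is \emph{principal} if there are a formula $\varphi(\bar y)$ taking the value $1$ in some model, terms $\bar t(\bar y)$, and a rational $r\in(0,1)$ such that $\varphi(\bar y)\ge r$ implies $\Sigma(\bar t(\bar y))$ in all models. Only countably many complete types are principal, since $\varphi$ and $\bar t$ determine such a type.

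We use the following standard facts; see \cite[\S7]{Bl} and \cite{Ke}. The cardinal $\covM$ is uncountable. Fewer than $\covM$ dense open subsets of a nonempty Polish space have a common point. Fewer than $\covM$ dense subsets of a countable preorder are all met by one filter. A Borel subset of a Polish space carries a finer Polish topology. Analytic sets have the Baire property.

\begin{lem}\label{l:kernel}
Let $\J$ be a $\sigma$-ideal on a Polish space $Z$, with $Z\notin\J$. There is a nonempty closed $Z^*\subseteq Z$ none of whose nonempty relatively open subsets lies in $\J$.
\end{lem}
\begin{proof}
By second countability, the union of all open sets in $\J$ lies in $\J$. Let $Z^*$ be its complement. If $V$ is open and $V\cap Z^*\in\J$, then $V\in\J$, so $V\cap Z^*=\emptyset$.
\end{proof}

\section{The main construction}\label{s:core}

Let $\K$ be either the class of all models or the class of large models. We call the latter the \emph{large case}. A family $\I$ of closed subsets of the spaces $S_n$ is \emph{countably omissible} if each countable subfamily is omitted in a member of $\K$.

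A \emph{test relation} is a set $R=E\cap(B\times S_n)$, where $E\subseteq S_n\times S_n$ is closed and $B\subseteq S_n$ is Borel. Its \emph{sections} are the sets $\{q:(p,q)\in R\}$.

\begin{thm}\label{t:core}
Let $\I$ be countably omissible.
\begin{enumerate}
\item Let $\F\subseteq\I$ have size less than $\covM$. Let $\R$ be a countable set of test relations, each of whose nonempty sections is contained in a member of $\I$. Then there are $M_s\in\K$ $(s\in2^\omega)$ such that:
\begin{enumerate}
\item[(G1)] each $M_s$ omits $\F$;
\item[(G2)] if $s\ne s'$, $p$ is realized in $M_s$, and $q$ is realized in $M_{s'}$, then $(p,q)\notin\bigcup\R$.
\end{enumerate}
The $M_s$ have cardinality and density $\aleph_1$ in the large case, and are countable otherwise.
\item There is a countable set $P_0$ of complete types, disjoint from $\bigcup\I$, such that $\I\cup\{\{p\}:p\notin P_0\}$ is countably omissible.
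\end{enumerate}
\end{thm}

\begin{proof}
Choose a countable Boolean algebra $\Delta_n$ of Borel subsets of $S_n$ containing the sets $[\varphi>0]$ and the sets $B\subseteq S_n$ occurring in members of $\R$. \emph{During this proof $S_n$ carries the finer topology with base $\Delta_n$.} All members of $\I$ and of $\R$ are then closed.

\medskip\noindent\textbf{Step 1: translation into first-order logic.}
Regard a metric structure as a classical structure with the same universe and functions, and with relations ``$P(\bar x)>r$'' for rational $r$ and each predicate $P$, including $d$. By induction on $\varphi\in L$, the statement $\varphi(\bar x)>r$ is expressible in classical $L_{\omega_1\omega}$. So are the metric axioms and the moduli. Hence the models of $T$ are the models of one classical sentence $\Phi$. Moreover, for each $D\in\Delta_n$, some classical formula $\chi_D(\bar x)$ expresses $\tp(\bar x)\in D$ in these models.

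In the large case, add constants $e_k$ $(k<\omega)$, a unary predicate $W$ and a binary relation $<$. Add two conjuncts to $\Phi$:
\begin{itemize}
\item $U$ is contained in the closure of $\{e_k:k<\omega\}$;
\item for some $\varepsilon$, distinct points of $W$ have distance greater than $\varepsilon$.
\end{itemize}
Every large model has an expansion satisfying $\Phi$ in which $(W,<)$ has order type $\omega_1$, and we expand large models only in this way. Write $\Q v\,\beta$ for the first-order formula saying that unboundedly many $v\in W$ satisfy $\beta$.

In both cases, now add a second sort, the \emph{number sort}, interpreted as $\omega$ with numerals $\underline k$. The original sort is the \emph{home sort}. An \emph{$\omega$-model} is a structure in which the numerals exhaust the number sort. For each subformula $\chi$ of $\Phi$ or of some $\chi_D$, add a predicate $P_\chi$ interpreted as $\chi$. The inductive clauses for atomic formulas, negation and quantifiers are first-order statements about these predicates. For $\chi=\bigwedge_k\chi_k$, add a further predicate $E_\chi$ satisfying
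\[
E_\chi(\underline k,\bar x)\leftrightarrow P_{\chi_k}(\bar x)\quad(k<\omega),
\qquad P_\chi(\bar x)\leftrightarrow\forall k\,E_\chi(k,\bar x).
\]
In any $\omega$-model of all these first-order statements, $P_\chi$ defines $\chi$. We abbreviate $P_{\chi_D}(\bar x)$ to $D(\bar x)$.

Finally, close the vocabulary in $\omega$ steps under Skolem functions for first-order formulas and, in the large case, under the following \emph{reflection functions}. For each first-order $\beta(v,\bar y)$ and each $n$-tuple $\bar t(v,\bar y)$ of home-sort terms, add a function $h(\bar y)$ such that, for all $D\in\Delta_n$,
\begin{equation}\label{e:refl}
\Q v\,\beta(v,\bar y)\ \wedge\ D\bigl(\bar t(h(\bar y),\bar y)\bigr)
\ \longrightarrow\ \Q v\,\bigl(\beta(v,\bar y)\wedge D(\bar t(v,\bar y))\bigr).
\end{equation}
To interpret $h$, fix $\bar y$ with $\Q v\,\beta(v,\bar y)$. Among the countably many sets $\{v\in W:\beta(v,\bar y)\wedge D(\bar t(v,\bar y))\}$, the bounded ones have bounded union. Let $h(\bar y)$ be a point of $W$ that satisfies $\beta$ and lies outside this union.

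Let $T^+$ be the set of first-order sentences true in all the expansions of members of $\K$ just described. Its vocabulary is countable. In the large case it contains \eqref{e:refl} and says that the bounded definable subsets of $W$ form a proper ideal containing the singletons. For each number-sort term $t$ it also contains
\begin{equation}\label{e:add}
\Q v\,\beta(v,\bar y)\ \longrightarrow\ \exists k\,\Q v\,\bigl(\beta(v,\bar y)\wedge t(v,\bar y)=k\bigr).
\end{equation}

Let $A$ be a set of new home-sort constants. An \emph{$\omega$-theory over $A$} is a complete consistent extension $\Gamma$ of $T^+$, in the vocabulary enlarged by $A$, which equates every closed number-sort term with a numeral. Because of the Skolem functions, the closed terms modulo equality form an $\omega$-model of $\Gamma$. Its home sort is a model $M(\Gamma)$ of $T$. The type $\tp_\Gamma(\bar t)$ of a tuple of closed terms in $M(\Gamma)$ is determined by
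\[
\tp_\Gamma(\bar t)\in D\iff D(\bar t)\in\Gamma\qquad(D\in\Delta_n).
\]
Thus it depends continuously on $\Gamma$ in the Stone topology. It is also unchanged when $\Gamma$ is extended to an $\omega$-theory over a larger set.

A \emph{good family over $A$} is a continuous map $s\mapsto\Gamma_s$ from $2^\omega$ to the $\omega$-theories over $A$ such that the models $M(\Gamma_s)$ satisfy (G1) and (G2).

\medskip\noindent\textbf{Step 2: a good family over $\emptyset$.}
This is a category argument in the style of Mycielski \cite{My}. The space $Z$ of $\omega$-theories over $\emptyset$ is a $G_\delta$ subset of the Stone space, hence Polish. Let $\J$ consist of the sets $Z'\subseteq Z$ for which there is a countable $\G\subseteq\I$ omitted by no $M(\Gamma)$ with $\Gamma\in Z'$. This is a $\sigma$-ideal. If $M\in\K$ omits $\G$ and $\Gamma$ is the theory of an expansion of $M$ as in Step 1, then $M(\Gamma)$ omits $\G$. Hence $Z\notin\J$. Take $Z^*$ from Lemma~\ref{l:kernel}.

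For $F\in\I$ and closed terms $\bar t$, the closed set
\[
N_{F,\bar t}=\{\Gamma\in Z^*:\tp_\Gamma(\bar t)\in F\}
\]
lies in $\J$, so it is nowhere dense in $Z^*$. For $R\in\R$, the closed set
\[
N_{R,\bar t,\bar t'}=\{(\Gamma,\Gamma')\in (Z^*)^2:(\tp_\Gamma(\bar t),\tp_{\Gamma'}(\bar t'))\in R\}
\]
therefore has nowhere dense sections, so it too is nowhere dense.

In the Polish space of continuous maps $\gamma:2^\omega\to Z^*$, consider the requirements
\[
\gamma(2^\omega)\cap N_{F,\bar t}=\emptyset,\qquad
(\gamma(C)\times\gamma(C'))\cap N_{R,\bar t,\bar t'}=\emptyset,
\]
where $F\in\F$, $R\in\R$, and $C,C'$ are disjoint clopen sets. Each requirement is open, by compactness. Each is also dense. Indeed, approximate a given map by one that is constant on the $m$ cells of a clopen partition, with $C$ and $C'$ unions of cells. The tuples of values violating the requirement form a nowhere dense subset of $(Z^*)^m$, so a small perturbation satisfies it.

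There are fewer than $\covM$ requirements, so some $\gamma$ satisfies all of them. It is a good family. This proves (1) when $\K$ is the class of all models. In Steps 3 and 4 we are in the large case.

\medskip\noindent\textbf{Step 3: extending a good family.}
Let $(\Gamma_s)$ be good over a countable set $A$, and let $c$ be a new constant. We construct a good family $(\Gamma'_s)$ over $A\cup\{c\}$ such that $\Gamma'_s$ contains $\Gamma_s$, the sentence $W(c)$, and $c\ne a$ for each $a\in A$. Formulas and terms in this step may use constants from $A$.

Let $\mathbb P$ be the set of locally constant maps $\beta:s\mapsto\beta_s(v)$ from $2^\omega$ to first-order formulas such that $\Q v\,\beta_s\in\Gamma_s$ for all $s$. It is nonempty and countable. Say that $\beta$ \emph{forces $\theta(v)$ at $s$} if $\forall v(\beta_s\to\theta)\in\Gamma_s$. Put $\beta'\le\beta$ if $\beta'$ forces $\beta_s$ at $s$ for every $s$. We use two observations.

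\emph{Patching.} Let $\beta\in\mathbb P$, let $C$ be clopen, and let $\Theta$ be a set of formulas. Suppose that for each $s\in C$ some $\theta\in\Theta$ satisfies $\Q v(\beta_s\wedge\theta)\in\Gamma_s$. Then some $\beta'\le\beta$ agrees with $\beta$ off $C$ and forces a member of $\Theta$ at each $s\in C$. Indeed, the set of $s$ for which a given $\theta$ works is clopen. By compactness, $C$ splits into finitely many clopen pieces on each of which a single $\theta$ works. Put $\beta'_s=\beta_s\wedge\theta$ on that piece.

\emph{Reflection.} Given $\beta\in\mathbb P$ and home-sort terms $\bar t(v)$, there is a continuous map $s\mapsto p_s\in S_n$ such that $p_s$ is realized in $M(\Gamma_s)$ and
\begin{equation}\label{e:ps}
p_s\in D\in\Delta_n\quad\Longrightarrow\quad \Q v\,\bigl(\beta_s(v)\wedge D(\bar t(v))\bigr)\in\Gamma_s .
\end{equation}
Indeed, let $h_s$ be the closed term given by the reflection function for $\beta_s$ and $\bar t$, with the constants from $A$ as the parameters $\bar y$. It depends only on $\beta_s$ and $\bar t$, so it is locally constant in $s$. Put $p_s=\tp_{\Gamma_s}(\bar t(h_s))$ and apply \eqref{e:refl}.

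We claim that each of the following requirements defines a dense subset of $\mathbb P$.
\begin{enumerate}
\item[(D1)] For a formula $\theta(v)$: at each $s$, force $\theta$ or force $\neg\theta$.
\item[(D2)] For a number-sort term $t(v)$: at each $s$, force $t(v)=\underline k$ for some $k$.
\item[(D3)] For $F\in\F$ and terms $\bar t(v)$: at each $s$, force $D(\bar t(v))$ for some $D\in\Delta_n$ disjoint from $F$.
\item[(D4)] For $R\in\R$, terms $\bar t(v),\bar t'(v)$, and disjoint clopen $C,C'$: for some $D,D'\in\Delta_n$ with $(D\times D')\cap R=\emptyset$, force $D(\bar t(v))$ throughout $C$ and $D'(\bar t'(v))$ throughout $C'$.
\end{enumerate}
Fix $\beta\in\mathbb P$. For (D1), patching applies because a union of two bounded sets is bounded. For (D2), it applies by \eqref{e:add}, since $\Gamma_s$ has an $\omega$-model. For (D3), take $p_s$ from reflection. By (G1), $p_s\notin F$, so some $D\ni p_s$ misses $F$. Now use \eqref{e:ps} and patching.

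For (D4), let $p_s$ and $p'_s$ be given by reflection for $\bar t$ and $\bar t'$. The sets
\[
K=\{p_s:s\in C\},\qquad K'=\{p'_s:s\in C'\}
\]
are compact. By (G2), $K\times K'$ misses the closed set $R$. By the tube lemma for compact rectangles, and since $\Delta_n$ is a base closed under finite unions, there are $D\supseteq K$ and $D'\supseteq K'$ in $\Delta_n$ with $(D\times D')\cap R=\emptyset$. Conjoin $D(\bar t(v))$ to $\beta_s$ for $s\in C$, and $D'(\bar t'(v))$ for $s\in C'$. By \eqref{e:ps} the result lies in $\mathbb P$. This proves the claim.

There are fewer than $\covM$ requirements. Take a filter $G$ meeting all of them, and put
\[
\Gamma'_s=\{\theta(c):\text{some }\beta\in G\text{ forces }\theta(v)\text{ at }s\}.
\]
This set contains $\Gamma_s$. It is consistent, because $G$ is directed and $\Q v\,\beta_s$ implies $\exists v\,\beta_s$. By (D1) it is complete. It is continuous in $s$: if $\beta\in G$ satisfies (D1) for $\theta$, then $\theta(c)\in\Gamma'_s$ exactly on the clopen set where $\beta$ forces $\theta$.

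Every closed term has the form $t(c)$. Hence (D2) makes $\Gamma'_s$ an $\omega$-theory, (D3) gives (G1), and (D4) gives (G2). Finally, $\theta(c)\in\Gamma'_s$ implies $\Q v\,\theta\in\Gamma_s$. So $\Gamma'_s$ contains neither $\neg W(c)$ nor $c=a$ for $a\in A$.

\medskip\noindent\textbf{Step 4: iteration.}
Starting from Step 2, apply Step 3 $\omega_1$ times, taking unions for each $s$ at limit stages. A union of a chain of good families is good, because any sentence or finite tuple of terms occurs at an earlier stage. We obtain a good family over a set of $\aleph_1$ constants naming distinct elements of $W$. Its models have cardinality $\aleph_1$ and satisfy $\Phi$. So they have density $\aleph_1$ and separable $U$. This proves (1).

\medskip\noindent\textbf{Step 5: proof of (2).}
Form $Z^*$ as above, with $\R=\emptyset$. Let $P_0$ be the set of $p$ such that, for some $\bar t$, the equation $\tp_\Gamma(\bar t)=p$ holds on a nonempty open subset of $Z^*$. This set is countable, by second countability. It misses $\bigcup\I$, since each $N_{F,\bar t}$ with $F\in\I$ is nowhere dense. For $p\notin P_0$, all the sets $N_{\{p\},\bar t}$ are nowhere dense. That is the only property of the closed sets in $\F$ used in Steps 2--4. So these steps apply to every countable $\F\subseteq\I\cup\{\{p\}:p\notin P_0\}$.
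\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\I$ be the family of all nonprincipal types. It is countably omissible, by Eagle's theorem in case (1) and by hypothesis in case (2). The set $P_0$ of principal complete types is countable. Hence
\[
R_n=\{(p,p):p\in S_n\setminus P_0\}
\]
is a test relation whose nonempty sections lie in $\I$. Apply Theorem~\ref{t:core}(1) with $\R=\{R_n:n\ge1\}$. The last assertion follows because each nonprincipal complete type rules out at most one $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\I=\F\cup\{\{p\}:p\in\mathcal P\}$ is countably omissible. Take $P_0$ from Theorem~\ref{t:core}(2), and define $R_n$ from it as above. Apply Theorem~\ref{t:core}(1) to $\I\cup\{\{p\}:p\notin P_0\}$, $\F$ and these relations. Since $\mathcal P\cap P_0=\emptyset$, each member of $\mathcal P$ is realized in at most one $M_s$. So some $M_s$ omits $\F\cup\mathcal P$. The converse is trivial.
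\end{proof}

\section{Continuous theories}\label{s:cont}

In Sections \ref{s:cont}--\ref{s:C}, $T$ is continuous. By induction on formulas, every model is elementary in its completion. By continuity, the closure of an elementary submodel of a complete model is again an elementary submodel.

Following \cite{E}, a type $\Sigma$ is \emph{metrically nonprincipal} if for some $\delta$ the type
\[
\Sigma^{[\delta]}=\Bigl\{\sup_{\bar y}\min\bigl(d(\bar x,\bar y)\to\delta,\ \sigma(\bar y)\bigr):\sigma\in\Sigma\Bigr\}
\]
is nonprincipal. For a formula $\varphi(\bar x)$, put
\[
\varphi_\varepsilon(\bar x)=\sup_{\bar z}\min\bigl(\varphi(\bar z),\ \varepsilon\dm d(\bar x,\bar z)\bigr).
\]
This formula is $1$-Lipschitz, and $[\varphi>0]^\varepsilon=[\varphi_\varepsilon>0]$. Hence $O^\varepsilon$ is open for every open $O\subseteq S_n$. Moreover, in \emph{every} model, $\tp(\bar a)\in O^\varepsilon$ if and only if $\bar a$ is at distance less than $\varepsilon$ from a tuple with type in $O$. Each point of $O$ gives the value $1$ to some $\varphi$ with $[\varphi>0]\subseteq O$, as one sees by taking truncated multiples. Therefore
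\begin{equation}\label{e:lip}
q\in O^{\varepsilon/2}\ \Longrightarrow\ q(\varphi_\varepsilon)>\varepsilon/2\ \text{ for some $\varphi$ with }[\varphi>0]\subseteq O.
\end{equation}

For dense open $O\subseteq S_n$, call $F(O,\varepsilon)=S_n\setminus O^\varepsilon$ a \emph{basic type}. It is given by the formulas $1-\varphi_\varepsilon$ with $[\varphi>0]\subseteq O$.

\begin{lem}\label{l:basic}
Metrically nonprincipal types are negligible. Basic types are nonprincipal and metrically nonprincipal.
\end{lem}
\begin{proof}
A type containing a nonempty set $[\varphi>0]$ is principal, as witnessed by a truncated multiple of $\varphi$. So if $\Sigma^{[\delta]}$ is nonprincipal, it is closed and nowhere dense. It contains $\Sigma^\delta$, which proves the first assertion.

Suppose that $\varphi,\bar t,r$ witness that $F(O,\varepsilon)$ is principal. The formula
\[
\sup_{\bar y}\min\bigl(\varphi(\bar y)\dm r,\ \varepsilon\dm d(\bar x,\bar t(\bar y))\bigr)
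\]
is positive somewhere, hence at some point of the dense set $O$. This gives $\bar b$ with $\varphi(\bar b)>r$ and $\tp(\bar t(\bar b))\in O^\varepsilon$, a contradiction.

Finally, $F(O,\varepsilon)^{[\varepsilon/2]}$ implies $\varphi_\varepsilon\le\varepsilon/2$ whenever $[\varphi>0]\subseteq O$, because $\varphi_\varepsilon$ is $1$-Lipschitz. By \eqref{e:lip} it is contained in $F(O,\varepsilon/2)$, so it is nonprincipal.
\end{proof}

Let $\OO$ be a family of dense open subsets of the spaces $S_n$. A model $M$ is \emph{$\OO$-generic} if, for each $O\in\OO$ with $O\subseteq S_n$, the tuples with type in $O$ are dense in $M^n$. Equivalently, $M$ omits $F(O,\varepsilon)$ for all $O\in\OO$ and all $\varepsilon$. By the first description, this property passes to completions. By the second, it passes to elementary submodels and to unions of elementary chains.

An \emph{enumeration} of a separable complete model $M$ is a sequence $(a_i)_{i<\omega}$ all of whose tails are dense. The enumerations form a dense $G_\delta$ subset of $M^\omega$. Let $X\subseteq[0,1]^L$ be the set of types of enumerations, in the variables $x_0,x_1,\dots$. This is a variant of a space used in \cite{HMT}. The sets $[\varphi>0]$ again form a base. Each $\xi\in X$ determines an enumerated model $M_\xi$ up to isomorphism. Statement (iii) of Theorem~\ref{D} means that $M_\xi$ omits $A$ for comeagre many $\xi\in X$. Let $\pi_n:X\to S_n$ be restriction to the first $n$ variables.

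\begin{lem}\label{l:X}
\begin{enumerate}
\item $X$ is a nonempty Polish space. Restriction to any $n$ distinct variables is a continuous open surjection $X\to S_n$.
\item For countable $\OO$, the model $M_\xi$ is $\OO$-generic for comeagre many $\xi$.
\item Let $\V$ be a countable family of dense open subsets of $X$. Let $M$ be a separable complete model that is generic for the dense open sets $\pi_n(V)$, where $V\in\V$ and $n\ge1$. If $\varphi$ is positive somewhere in $M$, then $M$ has an enumeration with type in $[\varphi>0]\cap\bigcap\V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We claim that $\xi\in[0,1]^L$ lies in $X$ exactly when it satisfies the following countably many $G_\delta$ conditions:
\begin{itemize}
\item $\xi$ respects rational constants and $\to$, and gives each sentence of $T$ the value $1$;
\item $(t,t')\mapsto\xi(d(t,t'))$ is a pseudometric on terms, for which all symbols obey their moduli;
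\item $\xi(\sup_k\varphi_k)=\sup_k\xi(\varphi_k)$ and $\xi(\sup_y\varphi)=\sup_t\xi(\varphi(t/y))$, where $t$ ranges over terms;
\item $\liminf_i\xi(d(t,x_i))=0$ for every term $t$.
\end{itemize}
They are necessary because formulas are continuous. Conversely, they allow us to form the structure of terms modulo distance zero. By induction on the rank of formulas, the sequence $(x_i)$ has type $\xi$ there. So this structure is a model, and $(x_i)$ enumerates its completion.

Restriction is clearly continuous. Every finite tuple in a model lies in a countable elementary submodel, and any finite assignment in the completion of that submodel extends to an enumeration. Hence restriction is onto. For the same reason it maps $[\varphi>0]$ onto $[\sup_{\bar z}\varphi>0]$, where $\bar z$ lists the discarded free variables of $\varphi$.

(2) By (1), for comeagre many $\xi$, the restriction of $\xi$ to any tuple of distinct variables lies in every $O\in\OO$ of that arity. The corresponding tuples are dense, since the tails of an enumeration are dense.

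(3) For $V\in\V$, the enumerations of $M$ with type in $V$ form a relatively open set. This set is dense. Indeed, any nonempty open subset of $M^n$ contains a tuple $\bar a$ with type in $\pi_n(V)$. Then $\sup_{\bar z}\psi(\bar a,\bar z)>0$ for some $\psi$ with $[\psi>0]\subseteq V$, so $\bar a$ extends to an enumeration with type in $V$. The enumerations with $\varphi>0$ form a nonempty open set. Now apply the Baire category theorem.
\end{proof}

\section{Proof of Theorem~\ref{D}}\label{s:D}

We prove in addition that the types in (ii) can be taken to be basic. Lemma~\ref{l:basic} gives (ii)$\Rightarrow$(i).

\medskip\noindent(i)$\Rightarrow$(iii).
Choose a countable family $\OO$ of dense open subsets of $S_n$ whose intersection misses every $A_k^{\varepsilon_k}$. In a complete $\OO$-generic model, the tuples with type in $\bigcap\OO$ are dense, by continuity and the Baire category theorem. So such a model omits every $A_k$. Apply Lemma~\ref{l:X}(2).

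\medskip\noindent(iii)$\Rightarrow$(ii).
By Lemma~\ref{l:X}(3) there is a countable $\OO$ such that every separable complete $\OO$-generic model omits $A$. For a formula $\psi(\bar x,\bar y)$ with $|\bar x|=n$ and $|\bar y|=m$, and for open $O\subseteq S_m$, put
\[
\langle\psi,O\rangle=\bigcup_{[\theta>0]\subseteq O}\Bigl[\sup_{\bar y}\min(\psi(\bar x,\bar y),\theta(\bar y))>0\Bigr]\subseteq S_n .
\]
In any model, $\tp(\bar a)$ lies in this open set exactly when some $\bar b$ with type in $O$ has $\psi(\bar a,\bar b)>0$. If $O$ is dense, then $\langle\psi,O\rangle$ is dense in $\langle\psi,S_m\rangle$. Indeed, if $[\rho>0]$ meets $\langle\psi,S_m\rangle$, then $[\sup_{\bar x}\min(\rho,\psi)>0]$ is a nonempty open subset of $S_m$, so it meets $O$. Put
\[
B(\psi,O)=\langle\psi,S_m\rangle\setminus\langle\psi,O\rangle .
\]

\emph{The countably many sets $B(\psi,O)$ with $O\in\OO$ cover $A$.}
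Let $p$ lie in none of them, and consider the nonempty Polish space $X_p=\pi_n^{-1}(p)$. Fix $O\in\OO$ with $O\subseteq S_m$, and a tuple $\bar y$ of $m$ distinct variables $x_i$ with $i\ge n$. We claim that the open set of $\xi\in X_p$ whose restriction to $\bar y$ lies in $O$ is dense in $X_p$.

Suppose that $[\varphi>0]$ meets $X_p$. Obtain $\psi$ from $\varphi$ by taking the supremum over all variables other than $\bar x=(x_0,\dots,x_{n-1})$ and $\bar y$. Then $p\in\langle\psi,S_m\rangle$, so $p\in\langle\psi,O\rangle$. This gives a finite assignment in which $\bar x$ has type $p$, the type of $\bar y$ is in $O$, and $\varphi>0$. Extending it to an enumeration proves the claim.

Some $\xi\in X_p$ lies in all these dense open sets. Then $M_\xi$ is $\OO$-generic and realizes $p$, so $p\notin A$.

\emph{Each $B(\psi,O)$ with $O\in\OO$ is covered by countably many basic types.}
Put
\[
\chi^\delta(\bar x,\bar y)=\inf_{\bar z}\max\bigl(\psi(\bar z,\bar y),\ d(\bar x,\bar z)\dm\delta\bigr),
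\qquad
O_\delta=\langle\chi^\delta,O\rangle\cup\bigl(S_n\setminus\overline{\langle\chi^\delta,S_m\rangle}\bigr).
\]
Each $O_\delta$ is dense and open. Let $\tp(\bar a)\in B(\psi,O)$, and choose $\bar b$ and $r$ with $\psi(\bar a,\bar b)>r>0$. By continuity there is $\delta$ such that $\psi(\bar z,\bar b)>r$ whenever $d(\bar z,\bar a)<3\delta$.

Let $d(\bar a',\bar a)<\delta$. Then $\chi^\delta(\bar a',\bar b)\ge\min(r,\delta)>0$. So if $\tp(\bar a')\in O_\delta$, there is $\bar b'$ with type in $O$ and $\chi^\delta(\bar a',\bar b')>0$. Taking $\bar z=\bar a$ gives $\psi(\bar a,\bar b')>0$, contrary to $\tp(\bar a)\notin\langle\psi,O\rangle$. Thus no such $\bar a'$ has type in $O_\delta$, and $\tp(\bar a)\in F(O_\delta,\delta)$.

\medskip\noindent(iii)$\Rightarrow$(iv).
By the implications already proved, $M_\xi$ omits $\G\cup\{A\}$ for comeagre many $\xi$. One such $\xi$ lies in the nonempty open set $[\sigma>0]$.

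\medskip\noindent(iv)$\Rightarrow$(iii) for Borel $A$.
The set of $\xi$ such that $M_\xi$ realizes a member of $A$ is analytic: it is the image of $\pi_n^{-1}(A)$ under the continuous map that deletes the first $n$ terms of an enumeration. Suppose that it is not meagre. Then it contains $[\varphi>0]\cap\bigcap\V$ for some nonempty $[\varphi>0]$ and some countable family $\V$ of dense open sets. Let $\sigma$ be the supremum of $\varphi$ over its free variables. Let $\G$ consist of all $F(\pi_m(V),\varepsilon)$ with $V\in\V$. By L\"owenheim--Skolem and Lemma~\ref{l:X}(3), every complete model with $\sigma>0$ that omits $\G$ realizes a member of $A$. So (iv) fails. \qed

\section{Proof of Theorem~\ref{C}}\label{s:C}

\subsection*{Part (1), and (b)$\Rightarrow$(c)}
Let $\I$ be the family of basic types. By Lemma~\ref{l:basic} and Eagle's theorem, it is countably omissible in the class of all models. Under (b), it is countably omissible in the class of large models.

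By Section~\ref{s:D}, each member of $\F$ is covered by countably many basic types $F(O,\varepsilon)$. Let $\OO$ collect all the sets $O$ used, and let $\F'$ consist of all $F(O,\delta)$ with $O\in\OO$. Then $|\F'|<\covM$. A model omitting $\F'$ is $\OO$-generic. So is its completion, which therefore omits $\F$.

As in \cite{HMT}, for $p,q\in S_n$ put
\[
\partial(p,q)=\sup\{|p(\varphi)-q(\varphi)|:\varphi\in L\text{ is $1$-Lipschitz in all models}\}.
\]
This is a lower semicontinuous pseudometric, and $\partial(\tp(\bar a),\tp(\bar b))\le d(\bar a,\bar b)$. Write $K(p,r)$ for the closed set $\{q:\partial(p,q)\le r\}$. Let $B_\delta$ be the set of $p$ such that $K(p,2\delta)$ has empty interior in $S_n$. It is Borel, because its complement is the union, over nonempty basic open $V$, of the closed sets $\bigcap_{q\in V}K(q,2\delta)$. So
\[
R_{n,\delta}=\{(p,q)\in S_n\times S_n:p\in B_\delta,\ \partial(p,q)\le\delta\}
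\]
is a test relation. By the triangle inequality, its section at $p\in B_\delta$ is contained in the basic type $F(S_n\setminus K(p,2\delta),\delta)$.

Apply Theorem~\ref{t:core}(1) to $\I$, $\F'$ and all the $R_{n,\delta}$, obtaining models $N_s$. Let $M_s$ be the completion of $N_s$. It omits $\F$ and has the required density. In the large case it is large, since $U(N_s)$ is dense in the open set $U(M_s)$.

Suppose that a negligible $p\in S_n$ is realized in both $M_s$ and $M_{s'}$, where $s\ne s'$. By Section~\ref{s:D}, $p$ lies in some $F(O,\varepsilon)$. By \eqref{e:lip}, $K(p,\varepsilon/2)$ misses $O$. Put $\delta=\varepsilon/6$. Choose $q,q'\in K(p,\delta/2)$ realized in $N_s$ and $N_{s'}$ respectively. Then $K(q,2\delta)\subseteq K(p,\varepsilon/2)$, so $q\in B_\delta$. Hence $(q,q')\in R_{n,\delta}$, contradicting (G2).

\subsection*{(c)$\Rightarrow$(b)$\Rightarrow$(a)}
The first implication follows from Lemma~\ref{l:basic}. For the second, let $N$ be large and complete. Take a countable elementary submodel containing a dense subset of $U(N)$. Its closure forms a Vaught pair with $N$.

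\subsection*{(a)$\Rightarrow$(b)}
By Section~\ref{s:D}, it suffices to find a large complete $\OO_0$-generic model for a given countable $\OO_0$. We shall find a countable $\OO\supseteq\OO_0$ and a sentence $\sigma$, positive in some model, with the following property.
\begin{itemize}
\item[$(*)$] Every separable complete $\OO$-generic model $M$ with $\sigma^M>0$ belongs to a Vaught pair $M\preceq N$ in which $N$ is separable and $\OO$-generic.
\end{itemize}

\emph{A space of pairs.}
For $\eta\in X$, let $(a_i)$ be the enumeration of $M_\eta$. Let $g_0(\eta)$ and $g_1(\eta)$ be the types of $(a_{2i})$ and $(a_{2i+1})$. These depend continuously on $\eta$. Let $Y$ be the Borel set of $\eta$ such that:
\begin{itemize}
\item $g_0(\eta),g_1(\eta)\in X$;
\item $(a_{2i+1})$ is dense in $M_\eta$, and $(a_{2i})$ is not;
\item each $a_j$ with $u(a_j)>0$ lies in the closure of $\{a_{2i}:i<\omega\}$.
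\end{itemize}
For $\eta\in Y$, continuity gives an elementary embedding of $M_{g_0(\eta)}$ into $M_\eta\cong M_{g_1(\eta)}$, and this is a Vaught pair. Conversely, interleaving any enumerations of the two models of a separable Vaught pair gives a point of $Y$. Give $Y$ a finer Polish topology.

Let $\J$ be the $\sigma$-ideal of subsets of $Y$ contained in $g_0^{-1}(H)\cup g_1^{-1}(H)$ for some meagre $H\subseteq X$. We claim that $Y\notin\J$. Given $H$, Lemma~\ref{l:X}(3) provides a countable $\OO'$ such that each separable complete $\OO'$-generic model has an enumeration with type outside $H$. By (a) and Lemma~\ref{l:basic}, there is a Vaught pair $M\preceq N$ of $\OO'$-generic models.

By alternating applications of L\"owenheim--Skolem, choose a countable $N_0\preceq N$ with $N_0\not\subseteq M$ and $N_0\cap M\preceq M$. The closures of $N_0\cap M$ and $N_0$ form a Vaught pair, since $U(N_0)$ is dense in $U(\overline{N_0})$. Both are separable and $\OO'$-generic. Interleaving enumerations with types outside $H$ proves the claim.

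Take $Y^*$ from Lemma~\ref{l:kernel}, and restrict $g_0,g_1$ to it. The analytic set $g_0(Y^*)$ is not meagre, since $Y^*\notin\J$. So it is comeagre in some nonempty $[\varphi>0]$. Let $\sigma$ be the supremum of $\varphi$ over its free variables.

\emph{Fibres.}
The next argument is a form of the Kuratowski--Ulam theorem; compare \cite[Appendix]{MT}. For open $B\subseteq Y^*$ and dense open $V\subseteq X$, we claim that
\[
E(B,V)=g_0(B)\setminus g_0\bigl(B\cap g_1^{-1}(V)\bigr)
\]
is meagre. It has the Baire property, so otherwise it is comeagre in a nonempty open set $V'$. Then $B\cap g_0^{-1}(V')$ is nonempty and open in $Y^*$. Each of its points $\eta$ satisfies $g_0(\eta)\in V'\setminus E(B,V)$ or $g_1(\eta)\notin V$. So this open set lies in $\J$, a contradiction.

Fix a countable base of $Y^*$. By this claim and Lemma~\ref{l:X}, closing off in $\omega$ steps yields a countable $\OO\supseteq\OO_0$ and a countable family $\V$ of dense open subsets of $X$ such that:
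\begin{enumerate}
\item[(F1)] $[\varphi>0]\cap\bigcap\V\subseteq g_0(Y^*)$;
\item[(F2)] $\bigcap\V$ misses $E(B,V)$ for every basic open $B$ and every $V\in\V$;
\item[(F3)] $\pi_n(V)\in\OO$ for all $V\in\V$ and $n\ge1$;
\item[(F4)] $M_\xi$ is $\OO$-generic for all $\xi\in\bigcap\V$.
\end{enumerate}

Let $M$ be as in $(*)$. By (F3) and Lemma~\ref{l:X}(3), $M\cong M_\xi$ for some $\xi\in[\varphi>0]\cap\bigcap\V$. By (F1), the closed fibre $g_0^{-1}(\xi)\subseteq Y^*$ is nonempty. By (F2), each $g_1^{-1}(V)$ with $V\in\V$ meets this fibre in a dense open subset of it. So some $\eta$ in the fibre has $g_1(\eta)\in\bigcap\V$. By (F4), the pair coded by $\eta$ proves $(*)$.

\emph{The chain.}
By Lemma~\ref{l:X}(2), there is a separable complete $\OO$-generic $M_0$ with $\sigma>0$. Build an elementary chain $(M_\alpha)_{\alpha<\omega_1}$ of such models, using $(*)$ at successors and completing the union at limits. By induction, $U(M_\alpha)\subseteq M_0$. At limits this holds because $U(M_\alpha)$ is open and $M_0$ is closed.

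The union $N$ of the chain is $\OO$-generic, and $U(N)\subseteq M_0$ is separable. Every countable subset of $N$ lies in some $M_\alpha$, which is complete and is a proper subset of $N$. Hence $N$ is complete and nonseparable. \qed

\section{Sharpness}\label{s:sharp}

Classical structures are regarded as metric structures with the discrete metric. For them, nonprincipal and metrically nonprincipal types coincide.

\subsection*{The number of types}
Let $T$ be the first-order theory of countably many independent unary predicates. No model is minimal, so the hypotheses of Theorems \ref{A}(2) and \ref{C}(2) hold with $u=0$. Here $S_1=2^\omega$, and its closed nowhere dense subsets are nonprincipal types. The space is covered by $\covM$ such sets, and by $2^{\aleph_0}$ points. So neither bound on the number of types can be raised.

\subsection*{The density}
Knight \cite{Kn} constructed a complete sentence of classical $L_{\omega_1\omega}$ with a model of size $\aleph_1$ and no larger model. Its unique countable model omits every nonprincipal type of any countable fragment containing the sentence. By L\"owenheim--Skolem, so do all its models. Thus $\aleph_1$ cannot be raised in Theorems \ref{A} and \ref{C}.

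\subsection*{Continuity}
Use $\{0,1\}$-valued unary predicates $P_k$ to assign to each point a \emph{pattern} in $2^\omega$. Let $T$ say that the universe consists of two named parts $C,D$ at distance $1$, and that:
\begin{itemize}
\item $D$ carries the discrete metric;
\item on $C$ we have $d(x,y)=\sup_k2^{-k}|P_k(x)-P_k(y)|$, and every finite pattern occurs in $C$;
\item $\inf_{y\in C}\sup_{x\in D}\inf_k(1-|P_k(x)-P_k(y)|)=1$.
\end{itemize}
This theory has complete models. In each of them every pattern occurs in $C$, hence in $D$. The types ``$x\in D$ has pattern $r$'', for $r\in2^\omega$, are pairwise disjoint closed sets $A$ with $A^\varepsilon=A$. All but countably many are nowhere dense, hence negligible. Yet none is omitted in a complete model.

\subsection*{Omissibility of a single type}
Theorem~\ref{D} characterizes the types that can be omitted in the robust sense of (iv). Omissibility alone is much more complicated. Farah and Magidor \cite{FM} show that the set of types omitted in some complete model of a finitary theory is always $\boldsymbol\Sigma^1_2$. They give a theory for which it is $\boldsymbol\Sigma^1_2$-complete, and a complete theory for which it is $\boldsymbol\Pi^1_1$-complete. Using their idea of coding branches of trees by Cauchy sequences, we attain the upper bound with a complete theory.

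\begin{prop}
There is a complete finitary theory in a countable signature for which the set of $2$-types omitted in some complete model is $\boldsymbol\Sigma^1_2$-complete.
\end{prop}
\begin{proof}
For countable dense $Z\subseteq2^\omega$, let $M_Z$ have two named parts at distance $1$. The first is $Z$, with the discrete metric and the predicates $P_k(r)=r(k)$. The second is $\omega^\omega$, with its usual complete metric and a predicate $N_w$ for the cylinder of each $w\in\omega^{<\omega}$. The reducts of any two $M_Z$ to a finite signature are isomorphic. So they have a common complete finitary theory $T$.

Let $H\subseteq2^\omega$ be $\boldsymbol\Sigma^1_2$. Choose an analytic $A\subseteq2^\omega\times2^\omega$ such that $z\in H$ if and only if $A_z\ne2^\omega$. We may assume that each $A_z$ contains the eventually zero sequences, since their complement is a copy of $\omega^\omega$. Replace $A_z$ by the set of $r$ all of whose finite modifications lie in $A_z$. This preserves analyticity of $A$ and the properties just stated, and it makes $A_z$ invariant under finite modifications.

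Write $A_z$ as the projection of the set of branches of a tree $\Psi_z$ on $2\times\omega$ that depends continuously on $z$. Let $\Sigma_z(x,y)$ say that $x$ is in the first part, that $y$ is in the second, and, for each pair $(v,w)\notin\Psi_z$ of sequences of equal length, that
\[
\neg\bigl(\text{the pattern of $x$ extends $v$}\ \wedge\ N_w(y)\bigr).
\]
This type is consistent with $T$, since $A_z\neq\emptyset$. As a set of formulas it depends continuously on $z$.

If $z\in H$, let $Z$ be the set of finite modifications of some $r\notin A_z$. Then $M_Z$ omits $\Sigma_z$. If $z\notin H$, take any complete model and any $a$ in its first part, with pattern $r$. Choose a branch $(r,f)$ of $\Psi_z$. The sets $N_{f\restriction k}$ are nonempty, closed and decreasing, with diameters tending to $0$. So they have a common point $b$. Distinct $N_w$ of the same length are disjoint, so $(a,b)$ realizes $\Sigma_z$. Thus $\Sigma_z$ is omitted in a complete model exactly when $z\in H$.
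\end{proof}

\end{document}
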